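\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{hypo}[thm]{Hypothesis}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\dual}[2]{\langle#1,#2\rangle}
\newcommand{\Dual}[2]{\langle\!\langle#1,#2\rangle\!\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}^2}
\newcommand{\F}{\mathscr{F}}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}

\title[Multi-valued stochastic evolution inclusions]
{A short proof of well-posedness and ergodicity for multi-valued,
singular stochastic evolution inclusions}
\author{Claude}
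\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gess and T\"olle proved that monotone, multi-valued, non-coercive evolution
inclusions in Hilbert spaces are well posed for c\`adl\`ag additive noise and
for multiplicative Wiener noise, and ergodic for additive Wiener noise. We
give a short proof of these results. The solution is obtained as the limit of
one Cauchy family of solutions to equations with Lipschitz coefficients.
Ergodicity follows from one inequality for two solutions driven by the same
noise. No compact embedding is needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $S\subseteq H\subseteq S^*$ be a Gelfand triple of Hilbert spaces, and let
$A(t,\cdot):S\to2^{S^*}$ be maximal monotone and of linear growth. This note
is about the inclusions
\begin{align}
 dX_t+A(t,X_t)\,dt&\ni dg_t, & X_0&=x,\label{eq:det}\\
 dX_t+A(t,X_t)\,dt&\ni dN_t, & X_0&=x,\label{eq:add}\\
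 dX_t+A(t,X_t)\,dt&\ni B_t(X_t)\,dW_t, & X_0&=x,\label{eq:mult}
\end{align}
driven by a c\`adl\`ag path $g$, a c\`adl\`ag process $N$ and a cylindrical
Wiener process $W$ respectively. The model case is the total variation flow,
where $A(v)=-\operatorname{div}(\nabla v/|\nabla v|)$, $S=H^1_0$ and $H=L^2$.
This drift is neither single-valued nor coercive on $S$, so the classical
variational theory (cf.\ \cite{PR}) does not apply.

Gess and T\"olle \cite{GT} showed that a one-sided bound in $S$, condition
(A3) below, can take the place of coercivity. Their main result is the
well-posedness of \eqref{eq:det}--\eqref{eq:mult}
\cite[Theorems 2.6, 2.8, 3.2, 4.4, 4.6]{GT}. It is complemented by an ergodic
theorem \cite[Theorem 5.6]{GT}. We prove all of these statements.

Let us first recall the original argument. A viscous version of
\eqref{eq:det} is solved by an existence theorem for multi-valued evolution
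inclusions \cite{HP}. Three limit procedures follow. The viscosity is removed,
additive Wiener noise is approximated by finite-dimensional noise, and
multiplicative noise is reached by a fixed point argument. To identify the
limits, one shows that $A$ induces a demiclosed, maximal monotone operator on
spaces of processes. Ergodicity is deduced from the lower bound criterion of
Komorowski, Peszat and Szarek \cite{KPS}, as it is in \cite{ER} and in the
later work \cite{GT2}.

Our construction uses the single regularization
\[
 A_\lambda:=\frac1\lambda\Big(1-\big(1+\lambda(A+\lambda L)\big)^{-1}\Big),
\]
where $L:S\to S^*$ is the Riesz map. The point is that $A_\lambda$ is a
Lipschitz map \emph{of the small space $S$ into itself}, and that it inherits
(A3) with an additional dissipative term (Lemma \ref{lem:res}). The
regularized equation is therefore solved in $S$ by Picard iteration, with the
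multiplicative noise already in place. The additional term makes the
approximate solutions a Cauchy family, and the Cauchy estimate also identifies
the limit of the drifts. Inclusions \eqref{eq:det} and \eqref{eq:add} reduce
to the case $B=0$. Neither the theorem from \cite{HP} nor any existence
theorem for monotone evolution equations is used.

For ergodicity, the criterion of \cite{KPS} is replaced by the elementary
inequality \eqref{eq:key}. This gives slightly more than is stated in
\cite{GT}: the laws converge without time averaging, and the law of large
numbers holds almost surely.

We know of no other proof in the generality of \cite{GT}, but the ingredients
have a history. The closest construction is that of Marinelli, Scarpa and
Stefanelli \cite{MSS}, who solve coercive, single-valued equations by Yosida
approximation in $H$. Multi-valued drifts are treated by Yosida approximation
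in \cite{LS,FHL}, again under a coercivity assumption. For the total variation
flow, Barbu and R\"ockner \cite{BR} combine viscosity with the Yosida
approximation of the sign function. Our Cauchy estimate is modelled on the
classical one for monotone operators \cite[Th\'eor\`eme 3.1]{Br}, and the
limit is identified by the argument of Minty and of Br\'ezis, Crandall and
Pazy \cite{BCP}. From \cite{GT} we keep the substitution $Y=X-g$, the approach
to right-continuity, the freezing of the noise (for limit solutions only), and
the two estimates \eqref{eq:lyap} and Lemma \ref{lem:small}. All of these are
proved again here. The principle that non-expansiveness and concentration
imply stability is due to Lasota and Yorke \cite{LY} and Szarek \cite{Sz}. In
that circle of ideas, invariant measures are obtained from Cauchy sequences in
\cite{WW}, and couplings are used in \cite{LW}.

The results are stated in Sections \ref{sec:det}--\ref{sec:erg} and proved in
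Section \ref{sec:proofs}. The textbook facts we use are listed as (T1)--(T7)
in Appendix \ref{app:tools}. Appendix \ref{app:time} settles two
measure-theoretic points, which arise only if $A$ depends on time.

\section{Deterministic case}\label{sec:det}

Let $S$ and $H$ be real separable Hilbert spaces, with $S$ embedded
continuously and densely in $H$. (In \cite{GT} the embedding is also compact.)
The pairing $\dual{\cdot}{\cdot}$ of $S^*$ and $S$ extends $(\cdot,\cdot)_H$.
The Riesz map $L$, given by $\dual{Lv}{w}=(v,w)_S$, restricts to a positive
self-adjoint operator in $H$ with $D(L^{1/2})=S$. For real $n>0$ put
\[
 J_n:=(1+L/n)^{-1},\qquad L_n:=LJ_n .
\]
By the spectral theorem, the $J_n$ are contractions on $S$ and on $H$ which
tend strongly to the identity as $n\to\infty$, the operator $L_n^{1/2}$ is
bounded on each of $S$, $H$, $S^*$, and for $v,w\in S$, $u\in H$,
\begin{gather}
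 (v,L_nw)_H=(v,J_nw)_S,\qquad \dual{Lv}{L_nv}\ge0,\label{eq:spec1}\\
 \norm{J_nu}_S^2\le n\norm{u}_H^2,\qquad
 \norm{v-J_nv}_H^2\le n^{-1}\norm{v}_S^2.\label{eq:spec2}
\end{gather}

\begin{hypo}\label{hyp:A}
There are $K\ge1$ and non-negative $f\in L^2(0,T)$, $\gamma\in L^1(0,T)$ such
that $A:[0,T]\times S\to2^{S^*}$ has the following properties.
\begin{enumerate}
\item[\textup{(A1)}] Each $A(t,\cdot)$ is maximal monotone and has non-empty
values.
\item[\textup{(A2)}] $\norm{y}_{S^*}\le f(t)+K\norm{v}_S$ for all $v\in S$,
a.e.\ $t$ and all $y\in A(t,v)$.
\item[\textup{(A3)}] $2\dual{y}{L_nv}\ge-\gamma(t)-K\norm{v}_S^2$ for all
$v\in S$, a.e.\ $t$, all $y\in A(t,v)$ and all $n\in\N$.
\item[\textup{(A4)}] The set $\{t:A(t,v)\cap O\ne\varnothing\}$ is Lebesgue
measurable for all $v\in S$ and all open $O\subseteq S^*$.
\end{enumerate}
\end{hypo}

\begin{hypo}\label{hyp:g}
The path $g$ is c\`adl\`ag in $S$, $g_0=0$ and $g\in L^2(0,T;D(L^{3/2}))$.
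\end{hypo}

\begin{defi}
A \emph{solution} of \eqref{eq:det} is a function $X\in L^2(0,T;S)$,
c\`adl\`ag in $H$, with $X_t=x-\int_0^t\eta_s\,ds+g_t$ for all $t$, where
$\eta\in L^2(0,T;S^*)$ and $\eta_t\in A(t,X_t)$ a.e. A \emph{limit solution}
starting at $x\in H$ is a function to which the solutions starting at $x^j$
converge in $H$, uniformly in time, whenever $x^j\in S$ and $x^j\to x$ in $H$.
\end{defi}

For $\eps\in[0,1]$ we also consider the viscous problem
\begin{equation}\label{eq:visc}
 \tfrac{d}{dt}Y^\eps_t+A(t,Y^\eps_t+g_t)+\eps LY^\eps_t\ni0,\qquad
 Y^\eps_0=x .
\end{equation}
It plays no role in our construction, but its convergence is part of the
theorem in \cite{GT}.

\begin{thm}\label{thm:det}
Let Hypotheses \ref{hyp:A} and \ref{hyp:g} hold. For $x\in S$ there is exactly
one solution $X$ of \eqref{eq:det}, and it is bounded and right-continuous in
$S$. Problem \eqref{eq:visc} is uniquely solvable as well, and
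$X^\eps:=Y^\eps+g$ satisfies
\[
 \sup_{t\le T}\norm{X^\eps_t-X_t}_H^2+\int_0^T\norm{X^\eps_t-X_t}_S^2\,dt
 \to0\qquad(\eps\to0).
\]
For $x\in H$ there is exactly one limit solution.
\end{thm}
\begin{proof} See Section \ref{pf:det}. \end{proof}

\section{Inclusions with additive noise}

Let $(\Omega,\F,\{\F_t\},\P)$ be a filtered probability space. In this section
the filtration need not be complete or right-continuous.

\begin{thm}\label{thm:add}
Let Hypothesis \ref{hyp:A} hold, and let $N$ be an adapted $S$-valued process
all of whose paths satisfy Hypothesis \ref{hyp:g}. Let $x$ be
$\F_0$-measurable with values in $S$ (resp.\ $H$). Then there is exactly one
adapted process $X$ such that, for every $\omega$, the path $X(\omega)$ is a
solution (resp.\ limit solution) of \eqref{eq:det} with data $x(\omega)$ and
$g=N(\omega)$. The conclusions of Theorem \ref{thm:det} hold for every path.
\end{thm}
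\begin{proof} See Section \ref{pf:det}. \end{proof}

\section{Inclusions with multiplicative noise}

Now let the filtration be normal, and let $W$ be a cylindrical
$\{\F_t\}$-Wiener process in a separable Hilbert space $U$. We write
$L_2(U,E)$ for the Hilbert--Schmidt operators from $U$ to $E$, and $\LL(E)$
for the progressively measurable elements of $L^2([0,T]\times\Omega;E)$.

\begin{hypo}\label{hyp:B}
The map $B:[0,T]\times\Omega\times S\to L_2(U,H)$ is progressively measurable.
There is a non-negative $h\in L^1([0,T]\times\Omega)$ such that, after
enlarging $K$, for all $(t,\omega)$ and all $v,w\in S$,
\begin{enumerate}
\item[\textup{(B1)}] $\norm{B_t(v)}_{L_2(U,H)}^2\le K\norm{v}_S^2+h_t$,
\item[\textup{(B2)}] $\norm{B_t(v)-B_t(w)}_{L_2(U,H)}^2\le K\norm{v-w}_H^2$,
\item[\textup{(B3)}] $\norm{B_t(v)}_{L_2(U,S)}^2\le K\norm{v}_S^2+h_t$.
\end{enumerate}
\end{hypo}

\begin{defi}
A \emph{solution} of \eqref{eq:mult} is an adapted process
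$X\in L^2(\Omega;C([0,T];H))\cap\LL(S)$ such that, almost surely,
\begin{equation}\label{eq:sol}
 X_t=x-\int_0^t\eta_s\,ds+\int_0^tB_s(X_s)\,dW_s\quad\text{in }S^*,
 \qquad t\in[0,T],
\end{equation}
where $\eta\in A(\cdot,X)$ holds $dt\otimes\P$-a.e.
\end{defi}

Here one may take $\eta\in\LL(S^*)$. Indeed, $\eta$ is a.e.\ the left
derivative of a continuous adapted process, and it is square integrable by
(A2).

\begin{thm}\label{thm:mult}
Let Hypotheses \ref{hyp:A} and \ref{hyp:B} hold and let
$x\in L^2(\Omega,\F_0;S)$. Then \eqref{eq:mult} has exactly one solution $X$.
It satisfies $\E\sup_{t\le T}\norm{X_t}_S^2<\infty$, and almost all of its
paths are right-continuous in $S$.
\end{thm}
\begin{proof} See Section \ref{pf:mult}. \end{proof}

\begin{defi}\label{def:limit}
An \emph{approximation} of $(x,B)$ is a sequence of data $(x^j,B^j)$ as in
Theorem \ref{thm:mult}, with a common constant in \textup{(B2)}, such that
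$x^j\to x$ in $L^2(\Omega;H)$ and $B^j(v)\to B(v)$ in $\LL(L_2(U,H))$ for each
$v\in S$. A \emph{limit solution} of \eqref{eq:mult} is an adapted process to
which the corresponding solutions $X^j$ converge in $L^2(\Omega;C([0,T];H))$,
for every approximation.
\end{defi}

\begin{thm}\label{thm:limit}
Let Hypothesis \ref{hyp:A} hold, and Hypothesis \ref{hyp:B} without
\textup{(B3)}. Then \eqref{eq:mult} has exactly one limit solution for each
$x\in L^2(\Omega,\F_0;H)$.
\end{thm}
\begin{proof} See Section \ref{pf:limit}. \end{proof}

\begin{rem}
The common constant is not spelled out in \cite[Definition 4.5]{GT}, but that
definition has to be read in this way. Take $S=H=\R^2$, $U=\R$,
$A\equiv(-1,0)$, $x=0$ and $B^j(v)=(0,\sqrt j\,\varphi(jv_1))$, where
$\varphi\in C_c^\infty(0,1)$ and $\int\varphi^2=1$. Then $B^j\to0$ pointwise,
yet the second coordinate of $X^j_t$ is standard normal for all $t\ge1/j$.
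\end{rem}

\section{Ergodicity}\label{sec:erg}

Let $A$ be independent of time and satisfy Hypothesis \ref{hyp:A}, and let
$B\in L_2(U,S)$ be constant. Then $W^B:=BW$ is a Wiener process in $S$. For
$x\in H$ let $X^x$ be the (limit) solution of \eqref{eq:mult} on $[0,\infty)$,
and let $u(\cdot)x$ be the one for $B=0$. Put $P_tF(x):=\E F(X^x_t)$, and let
$P_t^*$ denote the dual action on Borel probability measures on $H$.

\begin{hypo}\label{hyp:erg}\leavevmode
\begin{enumerate}
\item[\textup{(A5)}] There are $c_0,c_1>0$ with
$2\dual{y}{v}\ge c_0\norm{y}_{S^*}-c_1$ whenever $y\in A(v)$.
\item[\textup{(A6)}] There is a measurable $\Theta:H\to[0,\infty]$ with
$\dual{y}{v}\ge\Theta(v)$ whenever $y\in A(v)$, such that each set
$\Gamma_R:=\{\Theta\le R\}$ is bounded in $H$ and
\[
 \sup_{v\in\Gamma_R}\norm{u(t)v}_H\to0\qquad(t\to\infty).
\]
\end{enumerate}
\end{hypo}

\begin{thm}\label{thm:erg}
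The processes $X^x$ form a Markov family with Feller semigroup $\{P_t\}$.
Under Hypothesis \ref{hyp:erg} there is exactly one invariant probability
measure $\mu_*$, and the following hold for every initial distribution $\nu$.
\begin{enumerate}
\item $P_t^*\nu\to\mu_*$ weakly as $t\to\infty$. In particular
$\frac1t\int_0^tP_s^*\nu\,ds\to\mu_*$ weakly, that is, $\{P_t\}$ is weak-$*$
mean ergodic.
\item For every bounded Lipschitz function $\psi$ on $H$, the process started
from $\nu$ satisfies $\frac1t\int_0^t\psi(X_s)\,ds\to\int\psi\,d\mu_*$ almost
surely, and hence in probability.
\end{enumerate}
\end{thm}
\begin{proof} See Section \ref{pf:erg}. \end{proof}

\section{Proofs}\label{sec:proofs}

Changing $A$ on a null set of times does not change the solutions. By Lemma
\ref{lem:null} we may thus assume that (A2) and (A3) hold for all $t$, and
that
\begin{enumerate}
\item[(A4$'$)] there are Borel maps $v_k:[0,T]\to S$ and $a_k:[0,T]\to S^*$,
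$k\in\N$, such that for every $t$ the points $v_k(t)$ are dense in $S$ and
$a_k(t)\in A(t,v_k(t))$.
\end{enumerate}
From now on (A4) is used only through (A4$'$).

\subsection{The regularized drift and an energy estimate}

Put $\lambda_0:=1/(2K)$ and let $0<\lambda\le\lambda_0$. The operator
$1+\lambda^2L$ is the Riesz map of the equivalent inner product
$(\cdot,\cdot)_H+\lambda^2(\cdot,\cdot)_S$ on $S$. By Minty's theorem (T1),
the inclusion
\[
 z+\lambda^2Lz+\lambda A(t,z)\ni w
\]
has a solution $z\in S$ for each $w\in S^*$. If $z'$ is a solution for $w'$,
then by monotonicity
\begin{equation}\label{eq:lip}
 \norm{z-z'}_H^2+\lambda^2\norm{z-z'}_S^2\le\dual{w-w'}{z-z'}.
\end{equation}
Thus $\Res_\lambda(t)w:=z$ defines a map which is $\lambda^{-2}$-Lipschitz
from $S^*$ to $S$ and non-expansive in $H$. It is Borel in $(t,w)$ by Lemma
\ref{lem:meas}. Consequently
\[
 A_\lambda(t,v):=\lambda^{-1}\big(v-\Res_\lambda(t)v\big),\qquad v\in S,
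\]
is Borel, Lipschitz from $S$ to $S$ uniformly in $t$, and monotone with
respect to $(\cdot,\cdot)_H$.

\begin{lem}\label{lem:res}
Let $v\in S$ and $z=\Res_\lambda(t)v$. Then
$A_\lambda(t,v)-\lambda Lz\in A(t,z)$, and
\begin{align}
 \norm{z}_S^2&\le2\norm{v}_S^2+\gamma(t)/K,\label{eq:zbound}\\
 2(A_\lambda(t,v),v)_S&\ge\tfrac2\lambda\norm{v-z}_S^2
   -2K\norm{v}_S^2-2\gamma(t).\label{eq:diss}
\end{align}
\end{lem}
\begin{proof}
Write $a=A_\lambda(t,v)$, so that $v=z+\lambda a$. By the definition of $z$ we
have $a=y+\lambda Lz$ with $y\in A(t,z)$. By \eqref{eq:spec1} and (A3),
\[
 2(a,J_nz)_S=2\dual{y+\lambda Lz}{L_nz}\ge-\gamma(t)-K\norm{z}_S^2 .
\]
Since $a\in S$, we may let $n\to\infty$ to get
$2(a,z)_S\ge-\gamma(t)-K\norm{z}_S^2$. Hence
\[
 \norm{v}_S^2\ge\norm{z}_S^2+2\lambda(a,z)_S
 \ge(1-\lambda K)\norm{z}_S^2-\lambda\gamma(t),
\]
which gives \eqref{eq:zbound}. Now \eqref{eq:diss} follows from
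$2(a,v)_S=\frac2\lambda\norm{v-z}_S^2+2(a,z)_S$.
\end{proof}

The next lemma is the usual consequence of It\^o's formula. We apply it ``in
$H$'', with $(V,E)=(S,H)$, and ``in $S$'', with $V=E=S$ and the pairing
$(\cdot,\cdot)_S$.

\begin{lem}\label{lem:energy}
Let $dD=-\xi\,dt+\Sigma\,dW$ be as in \textup{(T3)}. Suppose that
\[
 2\dual{\xi}{D}\ge m-k\norm{D}_E^2-\rho,\qquad
 \norm{\Sigma}_{L_2(U,E)}^2\le k\norm{D}_E^2+\rho
\]
a.e., for a constant $k\ge0$ and measurable processes $m,\rho\ge0$. Then, for
$t\le T$,
\[
 \E\sup_{s\le t}\norm{D_s}_E^2+\E\int_0^tm\,ds
 \le C(k,T)\Big(\E\norm{D_0}_E^2+\E\int_0^t\rho\,ds\Big).
\]
\end{lem}
\begin{proof}
With $M:=2\int_0^\cdot(D,\Sigma\,dW)_E$, It\^o's formula gives
\[
 \norm{D_t}_E^2+\int_0^tm\,ds
 \le\norm{D_0}_E^2+2\int_0^t\big(k\norm{D}_E^2+\rho\big)\,ds+M_t .
\]
By the inequalities of Burkholder--Davis--Gundy and Young,
\[
 \E\sup_{s\le t}|M_s|\le\tfrac12\E\sup_{s\le t}\norm{D_s}_E^2
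 +C\,\E\int_0^t\big(k\norm{D}_E^2+\rho\big)\,ds .
\]
Gronwall's lemma bounds $\E\sup_{s\le t}\norm{D_s}_E^2$, and the first display
then bounds $\E\int_0^tm\,ds$.
\end{proof}

\subsection{Multiplicative noise (Theorem \ref{thm:mult})}\label{pf:mult}

Consider the equation
\begin{equation}\label{eq:approx}
 dX^\lambda_t+A_\lambda(t,X^\lambda_t)\,dt
 =J_{1/\lambda}B_t(X^\lambda_t)\,dW_t,\qquad X^\lambda_0=x,
\end{equation}
in the space $S$. The drift is Lipschitz, and so is the diffusion coefficient
by \eqref{eq:spec2} and (B2). Their values at $0$ are square integrable by
\eqref{eq:zbound} and (B3). By (T2) there is a solution
$X^\lambda\in L^2(\Omega;C([0,T];S))$. Put
\[
 Z^\lambda_t:=\Res_\lambda(t)X^\lambda_t,\qquad
 \eta^\lambda_t:=A_\lambda(t,X^\lambda_t)-\lambda LZ^\lambda_t
 \in A(t,Z^\lambda_t).
\]
We write $\Dual{y}{z}:=\E\int_0^T\dual{y_t}{z_t}\,dt$. Constants $C$ do not
depend on the regularization parameters.

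\smallskip\noindent\emph{Step 1: The estimate in $S$.}
By \eqref{eq:diss} and (B3), Lemma \ref{lem:energy} applies in $S$ to
$D=X^\lambda$, with $m=\frac2\lambda\norm{X^\lambda-Z^\lambda}_S^2$, $k=2K$
and $\rho=2\gamma+h$. It yields
\begin{equation}\label{eq:apriori}
 \E\sup_{t\le T}\norm{X^\lambda_t}_S^2\le C,\qquad
 \norm{X^\lambda-Z^\lambda}_{\LL(S)}\le C\sqrt\lambda .
\end{equation}
Hence $Z^\lambda$, $\eta^\lambda$ and $B(X^\lambda)$ are bounded in $\LL(S)$,
$\LL(S^*)$ and $\LL(L_2(U,S))$ respectively, by (A2) and (B3).

\smallskip\noindent\emph{Step 2: The estimate in $H$.}
Let $0<\mu\le\lambda$, put $D=X^\lambda-X^\mu$ and write
$dD=-\xi\,dt+\Sigma\,dW$. The process
$m:=2\dual{\eta^\lambda-\eta^\mu}{Z^\lambda-Z^\mu}$ is non-negative by
monotonicity, and
\[
 2\dual{\xi}{D}=m
 +2\dual{\eta^\lambda-\eta^\mu}{(X^\lambda-Z^\lambda)-(X^\mu-Z^\mu)}
 +2(\lambda Z^\lambda-\mu Z^\mu,D)_S .
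\]
By (B2) and \eqref{eq:spec2},
\[
 \norm{\Sigma}_{L_2(U,H)}^2\le3K\norm{D}_H^2
 +3\lambda\norm{B(X^\lambda)}_{L_2(U,S)}^2
 +3\mu\norm{B(X^\mu)}_{L_2(U,S)}^2 .
\]
By Step 1, the last two terms of each display have norm at most
$C\sqrt\lambda$ in $L^1([0,T]\times\Omega)$. Let $\rho$ be the sum of their
absolute values. Lemma \ref{lem:energy} in $H$ gives
\begin{equation}\label{eq:cauchy}
 \E\sup_{t\le T}\norm{X^\lambda_t-X^\mu_t}_H^2
 +\Dual{\eta^\lambda-\eta^\mu}{Z^\lambda-Z^\mu}\le C\sqrt\lambda .
\end{equation}

\smallskip\noindent\emph{Step 3: The limit is a solution.}
Both terms in \eqref{eq:cauchy} are non-negative. So $X^\lambda$ converges in
$L^2(\Omega;C([0,T];H))$ to an adapted process $X$ as $\lambda\to0$. The norm
of $S$, extended by $+\infty$, is lower semicontinuous on $H$. Thus
\eqref{eq:apriori} and Fatou's lemma give $\E\sup_t\norm{X_t}_S^2\le C$. Again
by \eqref{eq:apriori}, both $X^\lambda$ and $Z^\lambda$ converge weakly to $X$
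in $\LL(S)$.

Choose a sequence $\lambda\to0$ along which $\eta^\lambda$ has a weak limit
$\eta$ in $\LL(S^*)$ and $\Dual{\eta^\lambda}{Z^\lambda}$ has a limit
$\alpha$. We have $\lambda LZ^\lambda\to0$ in $\LL(S^*)$, and
$J_{1/\lambda}B(X^\lambda)\to B(X)$ in $\LL(L_2(U,H))$ by \eqref{eq:spec2} and
(B2). Hence \eqref{eq:approx} yields \eqref{eq:sol}, first for each fixed $t$
and then for all $t$ by continuity.

It remains to show that $\eta\in A(\cdot,X)$. In the second term of
\eqref{eq:cauchy}, let $\mu\to0$ and then $\lambda\to0$ along the sequence.
This gives $2\alpha-2\Dual{\eta}{X}=0$. Therefore
\begin{equation}\label{eq:minty}
 \Dual{\eta-y}{X-z}=\lim\Dual{\eta^\lambda-y}{Z^\lambda-z}\ge0
\end{equation}
for all $z\in\LL(S)$ and $y\in\LL(S^*)$ with $y\in A(\cdot,z)$ a.e. With
$I:=1+\lambda_0^2L$, one such pair is
\[
 z:=\Res_{\lambda_0}(\cdot)(IX+\lambda_0\eta),\qquad
 y:=\eta+\lambda_0^{-1}I(X-z);
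\]
it is square integrable by \eqref{eq:lip} and \eqref{eq:zbound}. For this
pair, \eqref{eq:minty} reads $\Dual{I(X-z)}{X-z}\le0$. Hence $z=X$, and
$\eta=y\in A(\cdot,X)$ a.e.

\smallskip\noindent\emph{Step 4: Uniqueness.}
By monotonicity and (B2), Lemma \ref{lem:energy} applies in $H$ to the
difference of two solutions, with $m=\rho=0$.

\smallskip\noindent\emph{Step 5: Right-continuity.}
Apply (T3) to $L_n^{1/2}X$, and use \eqref{eq:spec1}, (A3) and (B3). Almost
surely, for all $n\in\N$ and $s\le t$,
\[
 (X_t,J_nX_t)_S\le(X_s,J_nX_s)_S
 +\int_s^t\big(\gamma+h+2K\norm{X}_S^2\big)\,dr+M^n_t-M^n_s,
\]
where $M^n:=2\int_0^\cdot(J_nX,B(X)\,dW)_S$. Let
$M:=2\int_0^\cdot(X,B(X)\,dW)_S$. The quadratic variation of $M^n-M$ is at
most $4\int_0^T\norm{J_nX-X}_S^2\norm{B(X)}_{L_2(U,S)}^2\,dr$, which tends to
$0$ a.s.\ by dominated convergence. So $M^n\to M$ uniformly, almost surely
along a subsequence. In the limit the inequality holds for $\norm{X}_S^2$ and
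the continuous process $M$. It follows that, almost surely,
$\limsup_{t\downarrow s}\norm{X_t}_S\le\norm{X_s}_S$ for all $s<T$. The paths
are bounded in $S$ and continuous in $H$, hence weakly continuous in $S$.
These two facts give right-continuity in $S$. \qed

\subsection{Limit solutions (Theorem \ref{thm:limit})}\label{pf:limit}

For $x\in L^2(\Omega,\F_0;S)$ and $\Sigma\in\LL(L_2(U,S))$, let
$\Phi(x,\Sigma)$ be the solution with the state-independent diffusion
coefficient $\Sigma$. By Lemma \ref{lem:energy},
\begin{multline}\label{eq:Phi}
 \E\sup_{s\le t}\norm{\Phi(x,\Sigma)_s-\Phi(x',\Sigma')_s}_H^2\\
 \le C\,\E\norm{x-x'}_H^2
 +C\,\E\int_0^t\norm{\Sigma-\Sigma'}_{L_2(U,H)}^2\,ds .
\end{multline}
So $\Phi$ extends, with the same bound, to
$L^2(\Omega,\F_0;H)\times\LL(L_2(U,H))$. By (B2), each $B_t$ extends to a
Lipschitz map on $H$. By \eqref{eq:Phi}, Picard iteration then gives an
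adapted $X\in L^2(\Omega;C([0,T];H))$ with $X=\Phi(x,B(X))$.

Let $(x^j,B^j)$ be an approximation. Then $X^j=\Phi(x^j,B^j(X^j))$, so
\eqref{eq:Phi}, (B2) and Gronwall's lemma give
\[
 \E\sup_{t\le T}\norm{X^j_t-X_t}_H^2
 \le C\,\E\norm{x^j-x}_H^2+C\norm{B^j(X)-B(X)}_{\LL(L_2(U,H))}^2 .
\]
We have $B^j(Z)\to B(Z)$ if the process $Z$ takes finitely many values, all in
$S$. Such processes are dense in $\LL(H)$ and the $B^j$ are uniformly
Lipschitz, so the same is true for $Z=X$. Thus $X$ is a limit solution. It is
the only one, because approximations exist: take $(J_jx,J_jB)$. \qed

\subsection{Deterministic case and additive noise (Theorems \ref{thm:det} and
\ref{thm:add})}\label{pf:det}

For $\eps\in[0,1]$ let $A^\eps(t,v):=A(t,v+g_t)+\eps Lv$. This operator
satisfies (A1) by (T1), and it clearly satisfies (A2) with new $f$ and $K$. It
satisfies (A4$'$) with the maps $v_k-g$ and $a_k+\eps L(v_k-g)$. For
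$y\in A(t,v+g_t)$ and a.e.\ $t$, by \eqref{eq:spec1},
\begin{align*}
 2\dual{y+\eps Lv}{L_nv}
 &\ge2\dual{y}{L_n(v+g_t)}-2\norm{y}_{S^*}\norm{L_ng_t}_S\\
 &\ge-\gamma(t)-K\norm{v+g_t}_S^2-\norm{y}_{S^*}^2-\norm{L^{3/2}g_t}_H^2 .
\end{align*}
In view of (A2), this is (A3) for $A^\eps$, with a new $\gamma$ and with a new
constant which depends only on $K$.

Let $x\in S$. Section \ref{pf:mult}, applied to $A^\eps$ and $B=0$, gives a
unique solution $Y^\eps$ of \eqref{eq:visc}, which is bounded and
right-continuous in $S$. Put $Y:=Y^0$. Then $X:=Y+g$ is the unique solution of
\eqref{eq:det}, and it has the same two properties. For $D^\eps:=Y^\eps-Y$,
the chain rule and monotonicity give
\[
 \tfrac12\norm{D^\eps_t}_H^2+\eps\int_0^t\norm{D^\eps}_S^2\,ds
 \le-\eps\int_0^t(Y,D^\eps)_S\,ds .
\]
Hence $D^\eps$ is bounded in $L^2(0,T;S)$ and tends to $0$ in $C([0,T];H)$. So
it tends to $0$ weakly in $L^2(0,T;S)$. Dividing the inequality by $\eps$
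shows that this convergence is strong. Finally, by the chain rule and
monotonicity, the $H$-distance of two solutions of \eqref{eq:det} does not
increase in time. This gives the limit solutions, and Theorem \ref{thm:det} is
proved.

In Theorem \ref{thm:add} only adaptedness is left to prove. For $g=N(\omega)$,
the resolvent associated with $A^0$ is
\[
 w\mapsto\Res_\lambda(t)\big(w+N_t+\lambda^2LN_t\big)-N_t ,
\]
which is progressively measurable. If $x$ is $S$-valued, the Picard iterates
for \eqref{eq:approx}, with $A^0$ in place of $A$ and $B=0$, are therefore
adapted. They converge for every $\omega$, and by \eqref{eq:cauchy} their
limits converge to $Y(\omega)$ for every $\omega$ as $\lambda\to0$. So $X=Y+N$
is adapted. If $x$ is $H$-valued, then $X$ is the pointwise limit of the
solutions starting at $J_nx$. \qed

\subsection{Ergodicity (Theorem \ref{thm:erg})}\label{pf:erg}

The noise cancels in the difference of two solutions. So, almost surely,
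\begin{equation}\label{eq:contr}
 t\mapsto\norm{X^x_t-X^{x'}_t}_H\quad\text{is non-increasing}.
\end{equation}
This holds for $x,x'\in S$ by the chain rule, and for $x,x'\in H$ by
approximation. In particular $P_t$ is Feller.

By (T2), the solutions of \eqref{eq:approx} form a Markov family in $S$, with
semigroup $P^\lambda_t$, say. They also satisfy \eqref{eq:contr}, since
$A_\lambda$ is monotone in $H$. Let $F$ be bounded and Lipschitz on $H$. The
functions $P^\lambda_tF$ are then uniformly Lipschitz for $\norm{\cdot}_H$,
and they converge to $P_tF$ pointwise on $S$. Letting $\lambda\to0$ in
$\E[F(X^\lambda_{s+t})\mid\F_s]=P^\lambda_tF(X^\lambda_s)$ gives the Markov
property of $X^x$ for $x\in S$. By \eqref{eq:contr} it extends to $x\in H$.

Now assume Hypothesis \ref{hyp:erg} and put $b:=\norm{B}_{L_2(U,H)}^2$. For
$x\in S$, It\^o's formula and (A6) give
$2\E\int_0^t\Theta(X^x_s)\,ds\le\norm{x}_H^2+bt$. Hence, for $R>0$,
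\begin{equation}\label{eq:lyap}
 \int_0^t\P(X^x_s\notin\Gamma_R)\,ds\le\frac{\norm{x}_H^2+bt}{2R}.
\end{equation}

\begin{lem}\label{lem:small}
Given $R,\delta>0$, there are $\tau,\kappa>0$ with the following property. Let
$x\in S$, $s\ge0$ and
$G_s:=\{\sup_{r\le\tau}\norm{W^B_{s+r}-W^B_s}_S\le\kappa\}$. Then
$\norm{X^x_{s+\tau}}_H\le\delta$ almost surely on
$\{X^x_s\in\Gamma_R\}\cap G_s$.
\end{lem}
\begin{proof}
Choose $\tau$ such that $\norm{u(\tau)v}_H\le\delta/2$ for all $v\in\Gamma_R$.
Put $Q:=c_1\tau+\sup_{v\in\Gamma_R}\norm{v}_H^2$ and let $\kappa\le c_0/4$.
Fix a path in the event, and write $w_r=W^B_{s+r}-W^B_s$, $Y_r=X^x_{s+r}-w_r$
and $u_r=u(r)X^x_s$. As $X^x_s\in S$, we have $Y'=-\eta$ and $u'=-\zeta$ with
$\eta\in A(Y+w)$ and $\zeta\in A(u)$ a.e. By (A5),
\[
 \tfrac{d}{dr}\norm{Y}_H^2=-2\dual{\eta}{Y+w}+2\dual{\eta}{w}
 \le c_1-\tfrac{c_0}2\norm{\eta}_{S^*}.
\]
So $\int_0^\tau\norm{\eta}_{S^*}\,dr\le2Q/c_0$. The same bound holds for
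$\zeta$, by the case $w=0$. By monotonicity,
\[
 \norm{Y_\tau-u_\tau}_H^2\le2\int_0^\tau\dual{\eta-\zeta}{w}\,dr
 \le8\kappa Q/c_0 .
\]
Thus $\norm{X^x_{s+\tau}}_H\le\delta/2+(8\kappa Q/c_0)^{1/2}+\norm{w_\tau}_H$,
which is at most $\delta$ if $\kappa$ is small.
\end{proof}

\begin{lem}\label{lem:sync}
As $t\to\infty$, the functions $e_t(x):=\E\big[1\wedge\norm{X^x_t-X^0_t}_H\big]$
tend to $0$ uniformly on bounded subsets of $H$. Moreover,
$\norm{X^x_t-X^0_t}_H\to0$ almost surely for each $x\in H$.
\end{lem}
\begin{proof}
Fix $R,\delta>0$ and take $\tau$ and $G_s$ from Lemma \ref{lem:small}. The
event $G_s$ is independent of $\F_s$. Its probability $p$ does not depend on
$s$, and $p>0$ by (T5). For $x\in S$ put
\[
 q(s):=\P\big(\norm{X^x_s-X^0_s}_H>2\delta\big),\qquad
 \beta(s):=\P(X^x_s\notin\Gamma_R)+\P(X^0_s\notin\Gamma_R).
\]
With probability at least $q(s)-\beta(s)$, the two solutions are more than
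$2\delta$ apart at time $s$ and both lie in $\Gamma_R$. If in addition $G_s$
occurs, they are at most $2\delta$ apart at time $s+\tau$. By
\eqref{eq:contr}, solutions which are at most $2\delta$ apart remain so.
Therefore $q$ is non-increasing and
\begin{equation}\label{eq:key}
 p\,\big(q(s)-\beta(s)\big)\le q(s)-q(s+\tau).
\end{equation}
The integral of the right-hand side over $[0,t]$ equals
$\int_0^\tau q-\int_t^{t+\tau}q$, which is at most $\tau$. So
$tq(t)\le\tau/p+\int_0^t\beta\,ds$, and \eqref{eq:lyap} yields
\[
 e_t(x)\le2\delta+q(t)
 \le2\delta+\frac bR+\frac1t\Big(\frac\tau p+\frac{\norm{x}_H^2}{2R}\Big).
\]
Since $e_t$ is continuous by \eqref{eq:contr}, the resulting bound on $e_t(x)$
holds for all $x\in H$. Let $t\to\infty$, and then $\delta\to0$ and
$R\to\infty$. This proves the first claim. The second follows from the first
and \eqref{eq:contr}.
\end{proof}

We can now construct $\mu_*$. Let $d$ be the complete metric from (T6). For
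every probability measure $\nu$,
\begin{equation}\label{eq:d}
 d(P_t^*\nu,P_t^*\delta_0)\le\int e_t\,d\nu .
\end{equation}
The averages $\nu_r:=\frac1r\int_0^rP_s^*\delta_0\,ds$ satisfy
$d(\nu_r,P_t^*\nu_r)\le t/r$ by the semigroup property, and
$\nu_r(H\setminus\Gamma_R)\le b/(2R)$ by \eqref{eq:lyap}. Hence \eqref{eq:d}
gives
\[
 d(\nu_r,P_t^*\delta_0)\le\frac tr+\sigma(t),\qquad
 \sigma(t):=\inf_{R>0}\Big(\sup_{\Gamma_R}e_t+\frac b{2R}\Big).
\]
By the triangle inequality, letting $r\to\infty$, we obtain
$d(P_s^*\delta_0,P_t^*\delta_0)\le\sigma(s)+\sigma(t)$. The sets $\Gamma_R$
are bounded, so $\sigma(t)\to0$ by Lemma \ref{lem:sync}. Thus $P_t^*\delta_0$
converges to a probability measure $\mu_*$. By \eqref{eq:d} and dominated
convergence, $P_t^*\nu\to\mu_*$ for every $\nu$. This proves (1). It also
shows that $\mu_*$ is invariant, by the Feller property, and that there is no
other invariant probability measure.

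By (T7), the convergence in (2) holds almost surely for $X^x$, for at least
one $x\in H$. Since $\psi$ is Lipschitz, Lemma \ref{lem:sync} transfers it to
$X^0$, and from there to every $X^x$. Integrating with respect to $\nu(dx)$
proves (2). \qed

\appendix

\section{Standard results}\label{app:tools}

\begin{enumerate}
\item[(T1)] \emph{Minty's theorem} \cite[Proposition 2.2]{Br}. Let $I$ be the
Riesz map of an equivalent inner product on $S$. A monotone operator
$M:S\to2^{S^*}$ is maximal monotone if and only if $I+M$ is onto.

\item[(T2)] \emph{Lipschitz equations} (cf.\ \cite[Chapters 7 and 9]{DZ1}).
Consider a stochastic differential equation in a separable Hilbert space $E$,
with initial value in $L^2(\Omega,\F_0;E)$. Let the coefficients be
progressively measurable, Lipschitz uniformly in $(t,\omega)$, and
$dt\otimes\P$-square integrable at $0$. Then the Picard iterates converge in
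$L^2(\Omega;C([0,T];E))$ to the unique solution. If the coefficients do not
depend on $(t,\omega)$, the solutions form a time-homogeneous Markov family.

\item[(T3)] \emph{It\^o's formula} \cite[Theorem 4.2.5]{PR}; see \cite{Kr} for
a short proof. Let $V\subseteq E\subseteq V^*$ be a Gelfand triple of
separable Hilbert spaces. Let $D_t=D_0-\int_0^t\xi\,ds+\int_0^t\Sigma\,dW$
with $D_0\in L^2(\Omega,\F_0;E)$, $\xi\in\LL(V^*)$, $\Sigma\in\LL(L_2(U,E))$
and $D\in\LL(V)$. Then $D\in L^2(\Omega;C([0,T];E))$ and
\[
 d\norm{D}_E^2=\big(\norm{\Sigma}_{L_2(U,E)}^2-2\dual{\xi}{D}\big)\,dt
 +2(D,\Sigma\,dW)_E .
\]
The deterministic case, with $\Sigma=0$, is what we call the chain rule.

\item[(T4)] A map with non-empty closed values in a Polish space which is
measurable in the sense of (A4) has a measurable selection \cite{KRN}. A map
between Polish spaces whose graph is Borel is a Borel map
\cite[Theorem 14.12]{Ke}.

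\item[(T5)] A centred Gaussian measure on a separable Banach space gives
positive mass to every ball around $0$ \cite[Section 3.6]{Bo}.

\item[(T6)] Let $d(\nu,\nu')$ be the supremum of
$|\int F\,d\nu-\int F\,d\nu'|$ over all $1$-Lipschitz $F:H\to[0,1]$. This is a
complete metric on the Borel probability measures on $H$, and it metrizes weak
convergence \cite[Sections 11.3 and 11.5]{Du}.

\item[(T7)] If a Markov family in $H$ with continuous paths has exactly one
invariant probability measure $\mu_*$, then $\mu_*$ is ergodic. So, by
Birkhoff's theorem, the time averages of a bounded measurable $\psi$ converge
almost surely to $\int\psi\,d\mu_*$ for $\mu_*$-a.e.\ starting point
\cite[Sections 3.2 and 3.3]{DZ2}.
\end{enumerate}

\section{Drifts depending on time}\label{app:time}

\begin{lem}\label{lem:null}
Let Hypothesis \ref{hyp:A} hold. After setting $A(t,\cdot):=\{0\}$ on a null
set of times, \textup{(A2)} and \textup{(A3)} hold for all $t$, and
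\textup{(A4$'$)} holds.
\end{lem}
\begin{proof}
Let $\{v_k\}$ be dense in $S$. A maximal monotone operator has closed values,
so (T4) gives measurable selections $a_k(t)\in A(t,v_k)$. Outside one Borel
null set, all $a_k$ are Borel and (A2), (A3) hold at all the points $v_k$. On
this null set put $A:=\{0\}$ and $a_k:=0$. Then (A4$'$) holds.

Now let $y\in A(t,v)$ and $e\in S$. Choose indices $k_j$ such that
$j(v-v_{k_j})\to e$. Then $\limsup_j\norm{a_{k_j}(t)}_{S^*}\le
f(t)+K\norm{v}_S$, and monotonicity gives
\[
 \dual{y}{e}\ge\limsup_j\dual{a_{k_j}(t)}{e}.
\]
As $e$ is arbitrary, (A2) holds at $v$. Taking $e=L_nv=\lim_jL_nv_{k_j}$ gives
(A3) at $v$.
\end{proof}

\begin{lem}\label{lem:meas}
Let \textup{(A1)} and \textup{(A2)} hold for all $t$, and assume
\textup{(A4$'$)}. Then the map $(t,w)\mapsto\Res_\lambda(t)w$ is Borel.
\end{lem}
\begin{proof}
The map is continuous in $w$, so we may fix $w$. Put
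$w_k:=v_k+\lambda^2Lv_k+\lambda a_k$. By \eqref{eq:lip}, the point
$z=\Res_\lambda(t)w$ satisfies
\[
 \lambda^2\norm{v_k(t)-z}_S^2\le\dual{w_k(t)-w}{v_k(t)-z}
 \qquad\text{for all }k .
\]
Suppose that $z'$ satisfies the same inequalities. Add the two, and let
$v_k(t)\to(z+z')/2$ along a sequence of indices. The $w_k(t)$ stay bounded by
(A2), so $z=z'$. These countably many inequalities thus describe the graph of
$t\mapsto\Res_\lambda(t)w$. The graph is therefore Borel, and (T4) applies.
\end{proof}

\end{document}
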